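\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}
\newcommand{\So}{\mathcal S_0}
\newcommand{\one}{\mathbf 1}

\title{Existence, uniqueness and non-uniqueness for one-dimensional\\ evacuation models with general costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional Hughes model, in which the conservation law $\rho_t+[\sign(x-\xi(t))f(\rho)]_x=0$ is coupled to a turning curve $\xi$ through a cost $c(\rho)$. We prove that the conservation law is well posed for every continuous curve, and we remove the Lipschitz hypothesis from the fixed-point theorem of Andreianov and Girard. This gives entropy solutions for all continuous non-decreasing costs, and for Hughes' unbounded cost. We then settle the uniqueness problem: solutions are unique for all initial data if and only if the cost is affine. Affine costs are also the only ones for which the turning curve is always Lipschitz continuous. For the original choice $f(\rho)=\rho(1-\rho)$, $c(\rho)=1/(1-\rho)$, we exhibit a Riemann datum with a continuum of piecewise smooth entropy solutions.
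\end{abstract}

\section{Introduction}

\subsection{The Hughes model and known results}

Hughes \cite{Hughes} described a crowd in which each pedestrian walks towards the exit that is cheapest to reach, the cost of a path depending on the current density $\rho\in[0,1]$. In the corridor $(-1,1)$ with an exit at each end, the two directions of motion are separated by a turning curve $x=\xi(t)$, and the model reads \cite{AD,EGR}
\begin{gather}
\rho_t+[\sign(x-\xi(t))f(\rho)]_x=0,\qquad \rho(0,\cdot)=\rho_0,\label{CL}\\
\int_{-1}^{\xi(t)}c(\rho(t,x))\,dx=\int_{\xi(t)}^1c(\rho(t,x))\,dx.\label{bal}
\end{gather}
As in \cite{ARS,AG}, equation \eqref{CL} is posed on the whole line, which corresponds to open exits. Hughes' choice is $f(\rho)=\rho v(\rho)$ and $c=1/v$, with $v(\rho)=1-\rho$. We assume throughout that
\begin{gather}
f\text{ is Lipschitz and strictly concave on }[0,1],\qquad f(0)=f(1)=0,\label{Hf}\\
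c:[0,1]\to(0,+\infty]\text{ is continuous, non-decreasing, and finite on }[0,1).\label{Hc}
\end{gather}

Self-similar solutions of Riemann problems were built in \cite{AD,EGR}, and global solutions for small or symmetric data in \cite{AGR}. For general data and affine costs, existence was proved in \cite{ARS} by a particle method and in \cite{AG} by a fixed-point argument. The theorem of \cite{AG} allows \eqref{bal} to be replaced by an abstract relation
\begin{equation}\label{abs}
\xi=\I(\rho),
\end{equation}
provided that the values of $\I$ are uniformly Lipschitz. Whether such a bound holds for \eqref{bal} with a general cost was left open there. Storbugt \cite{St} then obtained weak solutions, with $\xi\in BV\cap C^0$, when $c$ is the sum of a convex and a concave function. As noted in \cite{AFRS}, that work leaves open the uniqueness of $\rho$ even when $\xi$ is given.

For the coupled problem, uniqueness is known among symmetric solutions \cite{AGR} and, for affine costs and $BV$ data, among solutions that vanish on both sides of the turning curve \cite{ARS,AFRS}. The general question is listed as open in \cite{survey,SD}, even for affine costs.

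\subsection{Setting and general results}

Fix $T>0$. We write $\|\cdot\|$ for the norm of $L^1(\R)$ and set $X=C^0([0,T];L^1(\R))$. Let $\U$ be the set of compactly supported measurable functions $\R\to[0,1]$. To a density $\rho$ we associate its primitive $u(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$. We use the solution notion of \cite{AG}, which makes sense for continuous curves.

\begin{definition}\label{def}
Let $\xi\in C^0([0,T])$ and $\rho_0\in\U$. A function $\rho\in X$ with values in $[0,1]$ is an \emph{admissible solution} of \eqref{CL} if $\rho(0)=\rho_0$, the equation holds in distributions on $(0,T)\times\R$, and Kruzhkov's entropy inequalities for the flux $\pm f$ hold in the open set $\{\pm(x-\xi(t))>0\}$. The pair $(\rho,\xi)$ is a \emph{solution} of the coupled problem if, in addition, \eqref{bal} (or \eqref{abs}) holds at every time.
\end{definition}

\begin{proposition}\label{given}
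For every $\rho_0\in\U$ and $\xi\in C^0([0,T])$, problem \eqref{CL} has a unique admissible solution $\rho=\So(\xi)$. The map $\So:C^0([0,T])\to X$ is continuous. Any two admissible solutions satisfy
\begin{equation}\label{stab}
\|u_1(t)-u_2(t)\|_\infty\le\|u_1(0)-u_2(0)\|_\infty+\|\xi_1-\xi_2\|_\infty .
\end{equation}
\end{proposition}

We call a family of curves \emph{tame} if, for each $\varepsilon>0$, there is $V_\varepsilon<\infty$ such that every curve of the family is within uniform distance $\varepsilon$ of a function of total variation at most $V_\varepsilon$. This is the uniformly bounded $\varepsilon$-variation of Fra\v nkov\'a \cite{Fr}. Bounded sets of $BV$ and compact sets of $C^0$ are tame.

\begin{theorem}\label{main}
Let $\rho_0\in\U$. Let $K\subset C^0([0,T])$ be non-empty, closed and convex, let $B\subset X$ be closed, and let $\I:B\to C^0([0,T])$ be continuous. If $\So(K)\subset B$ and $\I(\So(K))$ is a tame subset of $K$, then \eqref{CL}, \eqref{abs} has a solution with $\xi\in K$.
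\end{theorem}

The main theorem of \cite{AG} corresponds to the case where $K$ is a ball of $W^{1,\infty}$. Its non-degeneracy condition is written as $\operatorname{meas}\{f'=0\}=0$. We use strict concavity instead, which is the form of non-degeneracy needed by the averaging lemma invoked there.

\subsection{Applications to the Hughes model}

For the relation \eqref{bal}, one can take for $K$ the whole of $C^0([0,T])$.

\begin{theorem}\label{exist}
Let $\rho_0\in\U$. Assume either that $c(1)<\infty$, or that $c$ is convex and $c(\rho_0)\in L^1_{\rm loc}(\R)$. Then \eqref{CL}--\eqref{bal} has a solution.
\end{theorem}

The next theorem answers both the uniqueness question and the question of Lipschitz regularity.

\begin{theorem}\label{dicho}
Let $f\in C^2([0,1])$, and let $\bar\rho\in(0,1]$ satisfy $c(\bar\rho)<\infty$. Consider initial data supported in $[-1,1]$ with values in $[0,\bar\rho]$. The following are equivalent:
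\begin{itemize}
\item[(i)] $c$ is affine on $[0,\bar\rho]$;
\item[(ii)] for every such datum, \eqref{CL}--\eqref{bal} has exactly one solution;
\item[(iii)] for every such datum, \eqref{CL}--\eqref{bal} has a solution with Lipschitz turning curve.
\end{itemize}
If {\rm(i)} holds, then $t\mapsto\|u_1(t)-u_2(t)\|_\infty$ is non-increasing for any two solutions, and $\rho_0\mapsto(\rho,\xi)$ is continuous from $L^1$ to $X\times C^0([0,T])$. If {\rm(i)} fails, then for every positive modulus of continuity $\omega$ there is a datum all of whose solutions satisfy $\limsup_{t\to0}|\xi(t)-\xi(0)|/\omega(t)=\infty$.
\end{theorem}

In particular, for Hughes' cost uniqueness fails at arbitrarily small densities. The data used to prove this have infinite total variation. At high densities, a single jump is enough.

\begin{theorem}\label{riem}
Let $f(\rho)=\rho(1-\rho)$, $c(\rho)=1/(1-\rho)$ and
\[
\rho_0=0.99\,\one_{(-1,-2/3)}+0.95\,\one_{(-2/3,1)}.
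\]
For every $T>0$, problem \eqref{CL}--\eqref{bal} has a continuum of distinct solutions such that, for $0<t\le\min(T,1/2)$, the curve $\xi$ is $C^2$ and the density is piecewise $C^1$, with $\TV(\rho(t))$ uniformly bounded.
\end{theorem}

We do not treat the constrained exits of \cite[Section 4]{AG}. We also do not know whether uniqueness holds for $BV$ data when the cost is close to an affine one.

\subsection{Outline}

Section \ref{s2} proves Proposition \ref{given} and Theorem \ref{main}. Section \ref{s3} proves Theorem \ref{exist} and the affine case of Theorem \ref{dicho}. Non-affine costs are treated in Section \ref{s4}, and Theorem \ref{riem} is proved in Section \ref{s5}.

\section{Proof of the general results}\label{s2}

Let $L$ be the Lipschitz constant of $f$, and let $f_{\max}=\max f$. We denote by $S^\pm_t$ the Kruzhkov semigroups of the fluxes $\pm f$. We use their classical properties \cite{Kr,Lax,Daf}: they are $L^1$-contractive, propagate at speed at most $L$, do not increase total variation, and satisfy $\|S_t^\pm g-g\|\le Lt\TV(g)$. If $g\in\U$ has primitive $u$, then the primitive of $S_t^\pm g$ is $H_t^\pm u$, where
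\begin{equation}\label{HL}
\begin{gathered}
H_t^-u(x)=\min_y\,[u(y)+\Lambda_t(x-y)],\qquad H_t^+u(x)=\max_y\,[u(y)-\Lambda_t(y-x)],\\
\Lambda_t(z)=\max_{p\in[0,1]}[pz+tf(p)].
\end{gathered}
\end{equation}

We recall two known consequences. The first is Lax's compactness: \emph{for $t>0$, $S_t^\pm$ maps the elements of $\U$ supported in a fixed interval into a compact set of $L^1$.} Indeed, if the data converge weakly, then \eqref{HL} gives weak convergence of both $\rho$ and $f(\rho)$ to the values for the limit datum. Strict concavity makes the convergence strong in space-time, and contraction makes it strong at time $t$.

The second is a cancellation property, of the kind used for Hamilton--Jacobi equations with rough time dependence \cite{GGLS}. By \eqref{HL}, $H_t^+u\le v$ if and only if $u\le H_t^-v$. Hence $H_t^+H_t^-H_t^+=H_t^+$, and
\begin{equation}\label{cancel}
(S_t^+S_t^-)^i=S_t^+S_t^-\qquad(i\ge1).
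\end{equation}

\subsection{A comparison principle}

Passing to the primitive is a standard device for traffic models; see \cite{CFGM} for a fixed interface. Here it allows us to avoid traces on the turning curve.

If $\rho$ is admissible, then $u$ is Lipschitz and $u_t=-\sign(x-\xi)f(u_x)$ a.e. Thus $|u_t|\le f(u_x)$. Integrating along almost every segment and using continuity, we get, whatever the curve $\xi$,
\begin{equation}\label{two}
-\Lambda_{t-s}(y-x)\le u(t,x)-u(s,y)\le\Lambda_{t-s}(x-y)\qquad(s<t,\ x,y\in\R).
\end{equation}
Since $\Lambda_\tau(-L\tau)=0$, it follows that the ends of a vacuum interval move inwards at speed at most $L$. In particular $\rho(t)\in\U$.

\begin{lemma}\label{comp}
Let $\rho_1,\rho_2$ be admissible for $\xi_1,\xi_2$, and let $W=u_1-u_2$. Suppose that, for each $t\in(0,T]$, the maximum of $W(t,\cdot)$ is attained at some point $x$ with $x>\xi_1(t)$ or $x<\xi_2(t)$. Then $t\mapsto\max W(t,\cdot)$ is non-increasing.
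\end{lemma}

\begin{proof}
Let $(t,x)$ be such a point, with $x<\xi_2(t)$. For $s<t$ close to $t$, a neighbourhood of the backward cone of slope $L$ from $(t,x)$ down to time $s$ lies to the left of $\xi_2$. There $\rho_2$ coincides with $S^-_{\cdot-s}\rho_2(s)$. The two primitives have the same gradient in the cone and the same values on its base, so they coincide as well. By \eqref{HL}, $u_2(t,x)=u_2(s,y)+\Lambda_{t-s}(x-y)$ for some $y$. The upper bound in \eqref{two} for $u_1$ gives $W(t,x)\le W(s,y)$.

If $x>\xi_1(t)$, use the formula for $H^+$ on $u_1$ and the lower bound in \eqref{two} on $u_2$. In both cases $\max W(t,\cdot)\le\max W(s,\cdot)$ for all $s<t$ close to $t$. A continuous function with this property at every $t$ is non-increasing.
\end{proof}

\begin{proof}[Proof of \eqref{stab}]
Let $h>\|\xi_1-\xi_2\|_\infty$. The translate $\rho_2(t,x-h)$ is admissible for the curve $\xi_2+h>\xi_1$, and its primitive $\tilde u_2$ satisfies $u_2-h\le\tilde u_2\le u_2$. The function $u_1-\tilde u_2$ is constant near $x=\pm\infty$, so it attains its maximum, and every point satisfies the condition of Lemma \ref{comp}. Therefore
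\[
u_1-u_2\le u_1-\tilde u_2\le\max(u_1-u_2)(0,\cdot)+h .
\]
Now exchange the indices and let $h\downarrow\|\xi_1-\xi_2\|_\infty$.
\end{proof}

\subsection{Construction and compactness}

Let $\xi$ be a step function or a continuous function, and let $\rho\in X$ with $\rho(t)\in\U$. We call $(\rho,\xi)$ \emph{regular} if the following hold.
\begin{itemize}
\item[(P1)] Equation \eqref{CL} holds in distributions. The entropy inequalities for $\pm f$ hold in each open rectangle, possibly unbounded, contained in $\{\pm(x-\xi(t))>0\}$.
\item[(P2)] If $\eta$ is convex and Lipschitz, $\eta(0)=0$ and $q_\eta(\rho)=\int_0^\rho\eta'f'$, then in distributions on $(0,T)\times\R$
\[
\eta(\rho)_t+[\sign(x-\xi(t))q_\eta(\rho)]_x\le0 .
\]
\item[(P3)] For $g\in\U\cap BV$ and $s\le t\le t'$,
\begin{align}
\|\rho(t)-g\|&\le\|\rho(s)-g\|+(2f_{\max}+L\TV(g))(t-s),\label{K1}\\
\|\rho(t')-\rho(t)\|&\le2\|\rho(s)-g\|+4f_{\max}(t'-s)+L\TV(g)(t'-t).\label{K2}
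\end{align}
\end{itemize}
These properties pass to the limit when $\rho_n\to\rho$ in $X$ with supports in a fixed interval, $\xi_n\to\xi$ uniformly, and $\xi$ is continuous. For continuous $\xi$, (P1) means that $\rho$ is admissible.

\begin{lemma}\label{step}
For each step function $\xi$ and each $\rho_0\in\U$, there is a regular pair $(\rho,\xi)$ with $\rho(0)=\rho_0$.
\end{lemma}

\begin{proof}
On a time interval starting at $s$ on which $\xi\equiv\bar\xi$, set
\[
\rho(t)=S^-_{t-s}(\rho(s)\one_{x<\bar\xi})+S^+_{t-s}(\rho(s)\one_{x>\bar\xi}).
\]
The primitive of the second term is non-negative and non-increasing in time, so this term stays supported in $[\bar\xi,\infty)$. Likewise the first stays supported in $(-\infty,\bar\xi]$. Adding the equations and entropy inequalities of the two terms gives (P1) and (P2).

For (P3), it suffices to construct $g(t)$, $t\ge s$, with $g(s)=g$, such that
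\[
\TV(g(t))\le\TV(g),\qquad\|g(t')-g(t)\|\le L\TV(g)|t'-t|,\qquad
\|\rho(t)-g(t)\|\le\|\rho(s)-g\|+2f_{\max}(t-s).
\]
By iteration we may assume $\xi\equiv\bar\xi$. Let $k=g(\bar\xi+)$, and let $g^\pm$ be equal to $g$ on $\{\pm(x-\bar\xi)>0\}$ and to $k$ elsewhere. Then $\TV(g^-)+\TV(g^+)=\TV(g)$. Define $g(t)=S^\pm_{t-s}g^\pm$ on $\{\pm(x-\bar\xi)>0\}$.

The function $S^\pm_{t-s}g^\pm$ equals $k$ near $\mp\infty$. Hence the jump of $g(t)$ at $\bar\xi$ is at most the variation of the two discarded parts, which proves the first bound. The second follows by adding the time estimates for $g^+$ and $g^-$. The third is Kato's inequality on each half-line, where the entropy flux through $x=\bar\xi$ is at most $f_{\max}$.
\end{proof}

\begin{lemma}\label{cpt}
Let $(\rho_n,\xi_n)$ be regular pairs, with $\rho_n(0)$ converging in $L^1$ and supported in a fixed interval. If $\{\xi_n\}$ is tame, then $\{\rho_n\}$ is relatively compact in $X$.
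\end{lemma}

\begin{proof}
Choose $\zeta_{n,k}$ with $\|\xi_n-\zeta_{n,k}\|_\infty\le1/k$ and $\sup_n\TV(\zeta_{n,k})<\infty$. By Helly's theorem, along a subsequence, $\TV(\zeta_{n,k};[0,t])\to V_k(t)$ for all $k$ and $t$. Let $s\in(0,T)$ be a continuity point of every $V_k$; this excludes only countably many times. Then
\[
\lim_{\tau\to0}\limsup_{n\to\infty}\ \osc_{[s-\tau,s]}\xi_n=0 .
\]
Given $\varepsilon>0$, choose $\tau\le\varepsilon$ such that this oscillation is less than $\varepsilon$ for large $n$. By (P1), $\rho_n(s)=S^\pm_\tau\rho_n(s-\tau)$ on $\{\pm(x-\xi_n(s))>\varepsilon+L\tau\}$. The supports are uniformly bounded by \eqref{two}. By Lax's compactness, $\rho_n(s)$ therefore lies within $2(1+L)\varepsilon$ of a compact set independent of $n$. So $\{\rho_n(s)\}$ is relatively compact in $L^1$.

Now take finitely many such times, together with $s=0$, so that each point of $[0,T]$ follows one of them by at most $\varepsilon$. At these times, all the $\rho_n$ are within $\varepsilon$ of functions of $\U$ whose variation is bounded by some $V$. By \eqref{K2},
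\[
\|\rho_n(t')-\rho_n(t)\|\le(2+8f_{\max})\varepsilon+LV|t'-t|\qquad\text{if }|t'-t|\le\varepsilon .
\]
The sequence is equicontinuous, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{given}]
Uniqueness follows from \eqref{stab}. A sequence of step functions or continuous functions that converges uniformly to a continuous $\xi$ is tame. Approximating $\xi$ by step functions, we obtain from Lemmas \ref{step} and \ref{cpt} a regular pair $(\rho,\xi)$. This proves existence. By uniqueness, it also shows that \emph{every admissible solution satisfies {\rm(P2)} and {\rm(P3)}}. If continuous curves $\xi_n$ converge uniformly to $\xi$, then $\{\So(\xi_n)\}$ is relatively compact by Lemma \ref{cpt}, and its only possible limit point is $\So(\xi)$.
\end{proof}

\begin{remark}\label{rem}
Taking $\eta=(\cdot-\bar\rho)^+$ in (P2) shows that $\rho_0\le\bar\rho$ implies $\rho\le\bar\rho$. Taking $\eta=|\cdot-k|-k$ gives the Kruzhkov inequality with the interface term $2f(k)\delta_{x=\xi(t)}$. Thus Definition \ref{def} agrees with the notion of entropy solution in \cite{EGR,survey,AFRS}, extended to continuous curves.
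\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K'\subset K$ be the closed convex hull of $\I(\So(K))$. It is tame, because total variation is convex. By Lemma \ref{cpt}, the closure of $\So(K')$ is a compact subset of $B$. Hence $\I\circ\So$ maps $K'$ continuously into a compact subset of $K'$. Schauder's theorem gives a fixed point.
\end{proof}

\section{Existence for general costs and uniqueness for affine costs}\label{s3}

For $g:\R\to[0,1]$ with $c(g)\in L^1(-1,1)$, set
\[
\Psi_{c,g}(x)=\int_{-1}^1\sign(x-y)\,c(g(y))\,dy .
\]
On $[-1,1]$ this function has slope at least $2c(0)$, and it has a unique zero $\Xi_c[g]\in(-1,1)$. Equation \eqref{bal} says that $\xi=\I_c(\rho)$, where $\I_c(\rho)(t)=\Xi_c[\rho(t)]$. For two costs and two densities,
\begin{equation}\label{Xi}
2c(0)\,|\Xi_c[g]-\Xi_{\tilde c}[\tilde g]|\le\sup_x|\Psi_{c,g}(x)-\Psi_{\tilde c,\tilde g}(x)|\le\int_{-1}^1|c(g)-\tilde c(\tilde g)| .
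\end{equation}
If $c(1)<\infty$, it follows that $\I_c$ is continuous from the $[0,1]$-valued elements of $X$ into $C^0([0,T])$.

\subsection{General costs}

The following estimate is in the spirit of the $BV$ bound of \cite{St}. What matters here is that it is uniform in the curve that drives the density.

\begin{lemma}\label{BV}
Let $c\in C^2([0,1])$, $\zeta\in C^0([0,T])$, $\rho=\So(\zeta)$ and $\xi=\I_c(\rho)$. Then $E(t)=\int\rho(t)^2$ is non-increasing, and for $s<t$,
\[
2c(0)|\xi(t)-\xi(s)|\le4L\|c'\|_\infty(t-s)+\tfrac12\|c''\|_\infty(E(s)-E(t)).
\]
\end{lemma}

\begin{proof}
For $\eta\in C^2$ with $\eta(0)=0$ and $\phi\in C^1(\R)$, put
\[
R_\eta(\phi)=\int\phi\,[\eta(\rho(s))-\eta(\rho(t))]\,dx+\int_s^t\!\!\int\phi'\sign(x-\zeta)\,q_\eta(\rho)\,dx\,d\tau .
\]
This expression is bilinear. By (P2) it is non-negative when $\eta$ is convex and $\phi\ge0$. In particular $R_{\rho^2}(1)=E(s)-E(t)\ge0$. Take $\eta=c-c(0)$, $\mu=\frac12\|c''\|_\infty$ and $|\phi|\le1$. Then
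\[
0\le R_{\mu\rho^2+\eta}(1+\phi)+R_{\mu\rho^2-\eta}(1-\phi)=2\mu(E(s)-E(t))+2R_\eta(\phi).
\]
Applying this to $\pm\phi$ gives $|R_\eta(\phi)|\le\mu(E(s)-E(t))$. Let $\phi$ approximate $\sign(x-\cdot)\one_{(-1,1)}$, with $\int|\phi'|\le4$. Since $|q_\eta|\le L\|c'\|_\infty$, the first inequality in \eqref{Xi} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
We apply Theorem \ref{main} with $K=C^0([0,T])$. If $c(1)<\infty$, let $B$ be the set of $[0,1]$-valued elements of $X$. Approximate $c$ uniformly by smooth costs. By \eqref{Xi} and Lemma \ref{BV}, the family $\I_c(\So(K))$ is tame.

If $c$ is convex and $c(\rho_0)\in L^1_{\rm loc}$, add to the definition of $B$ the conditions
\[
\int(c(\rho(t))-M)^+\le\int(c(\rho_0)-M)^+\qquad(0\le t\le T,\ M\ge c(0)).
\]
The set $B$ is closed by Fatou's lemma. It contains $\So(K)$ by (P2) and monotone convergence. By \eqref{Xi}, $\I_{\min(c,M)}\to\I_c$ uniformly on $B$ as $M\to\infty$. So $\I_c$ is continuous on $B$, and $\I_c(\So(K))$ is again tame.
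\end{proof}

\begin{proposition}\label{closed}
Let $c(1)<\infty$, and let $(\rho_n,\xi_n)$ solve \eqref{CL}--\eqref{bal} with data supported in a fixed interval and converging to $\rho_0$ in $L^1$. Then a subsequence converges in $X\times C^0([0,T])$ to a solution with datum $\rho_0$.
\end{proposition}

\begin{proof}
The bounds above depend on the datum only through its mass, so $\{\xi_n\}$ is tame. By Lemma \ref{cpt}, a subsequence of $\rho_n$ converges to some $\rho$ in $X$. Then $\xi_n=\I_c(\rho_n)\to\I_c(\rho)$ uniformly, and (P1) passes to the limit.
\end{proof}

\subsection{Affine costs}

\begin{proof}[Proof of Theorem \ref{dicho} when {\rm(i)} holds]
By Remark \ref{rem}, we may assume that $c(\rho)=c(0)+\alpha\rho$ on $[0,1]$, with $\alpha\ge0$. Solutions exist, and their turning curves are Lipschitz by Lemma \ref{BV}. Consider two solutions. If $\alpha=0$, then $\xi_1=\xi_2=0$ and \eqref{stab} gives the contraction property.

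Let $\alpha>0$ and $W=u_1-u_2$. For $x\in[-1,1]$,
\[
\Psi_{c,\rho_i(t)}(x)=2c(0)x+\alpha\,[2u_i(t,x)-u_i(t,1)-u_i(t,-1)].
\]
Suppose that $W(t,\cdot)$ attains its maximum at a point $x$ with $\xi_2(t)\le x\le\xi_1(t)$. Then $\Psi_{c,\rho_1(t)}(x)\le0\le\Psi_{c,\rho_2(t)}(x)$, so
\[
2W(t,x)\le W(t,1)+W(t,-1).
\]
Hence the maximum is also attained at the point $1>\xi_1(t)$. The hypothesis of Lemma \ref{comp} therefore always holds. Exchanging the indices, we find that $\|W(t,\cdot)\|_\infty$ is non-increasing. Uniqueness follows, and Proposition \ref{closed} then gives continuous dependence.
\end{proof}

This uniqueness argument uses only the concavity of $f$.

\section{Non-affine costs}\label{s4}

In this section $c$ is not affine on $[0,\bar\rho]$, and all data take values in $[0,\bar\rho]$. By Remark \ref{rem} we may replace $c$ by $\min(c,c(\bar\rho))$. We normalize $c(0)=1$ and set
\[
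C_0=c(\bar\rho),\qquad e=c-1\in[0,C_0],\qquad\theta=1/(20C_0),\qquad T_0=\min(T,\theta/L).
\]

\subsection{Steering the turning curve}

We first show that distant crowds can impose a prescribed forcing on the turning curve. Choose $\rho_*\in(0,\bar\rho)$ at which $c$ differs from its chord over $[0,\bar\rho]$. Consider the shock speeds
\[
s_1=\frac{f(\rho_*)}{\rho_*}>s_0=\frac{f(\bar\rho)}{\bar\rho}>s_2=\frac{f(\bar\rho)-f(\rho_*)}{\bar\rho-\rho_*}.
\]
In a \emph{slot} $[y-3L\tau,y+3L\tau]$, the \emph{plain profile} is $\bar\rho\,\one_{(y-s_0\tau,\,y+3L\tau)}$. The \emph{modified profile} is obtained from it by setting the value to $\rho_*$ on $(y-s_1\tau,y-s_2\tau)$.

Let a datum contain the plain profile in this slot. Whatever its values outside the slot, its evolution under $S^+$ is a single shock near the closure of the triangle
\[
\{0\le t<\tau,\ -s_1(\tau-t)<x-y<-s_2(\tau-t)\}.
\]
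Setting the solution equal to $\rho_*$ in the triangle replaces this shock by two admissible shocks that merge at time $\tau$. The result is the entropy solution for the datum with the modified profile. The modification changes $\int e(\rho(t))$ by exactly $2\kappa(\tau-t)^+$, where
\begin{align*}
2\kappa&=(s_1-s_0)(c(\rho_*)-c(0))+(s_0-s_2)(c(\rho_*)-c(\bar\rho))\\
&=(f(\rho_*)-s_0\rho_*)\Big[\frac{c(\rho_*)-c(0)}{\rho_*}-\frac{c(\bar\rho)-c(\rho_*)}{\bar\rho-\rho_*}\Big]\ne0 .
\end{align*}
Modifications in disjoint slots add up. For infinitely many slots of finite total length, this follows by $L^1$ contraction.

Let $(\tau_i,\varsigma_i)$ be a finite or infinite \emph{list}, with $\tau_i>0$, $\varsigma_i=\pm1$ and $6L\sum\tau_i\le\theta$. Place slots of lengths $6L\tau_i$ one after the other, starting from $x=1/2$. Let $G^\pm$ have the modified profile in the slots with $\varsigma_i=\pm1$, and the plain profile in the others. Set
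\[
G(x)=G^+(x)+G^-(-x),\qquad h(t)=\kappa\sum_i\varsigma_i(\tau_i-t)^+ .
\]

\begin{lemma}\label{steer}
Let $\varrho_0$ be supported in $[-\theta,\theta]$, and let $(\rho,\xi)$ be any solution of \eqref{CL}--\eqref{bal} with datum $G+\varrho_0$. Put $\varrho=\rho\,\one_{|x|<1/4}$ and
\[
Z(t,x)=x+\frac12\int\sign(x-y)\,e(\varrho(t,y))\,dy .
\]
Then $Z(t,\cdot)$ is increasing, and $Z(t,\xi(t))=h(t)$ for $t\le T_0$.
\end{lemma}

\begin{proof}
For $t\le T_0$, the density is supported in $\{|x|\le2\theta\}\cup\{\frac12-\theta\le|x|\le\frac12+2\theta\}$. This is a subset of $(-1,1)$ of measure $10\theta$. Equation \eqref{bal} reads $2\xi+\int\sign(\xi-y)e(\rho)\,dy=0$, so $|\xi|\le5\theta C_0=1/4$. The two outer parts of $\rho$ are therefore $S_t^+G^+$ and the mirror image of $S_t^+G^-$. Finally, $\int e(S_t^+G^+)-\int e(S_t^+G^-)=2h(t)$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{dicho}]
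Take $\varrho_0=0$ and all $\varsigma_i=1$. Every solution then has $\xi=h$ on $[0,T_0]$, so
\[
|\xi(t)-\xi(0)|=|\kappa|\sum_i\min(t,\tau_i).
\]
Choose $t_k\downarrow0$ with $6L\sum_k(k\omega(t_k)+t_k)\le\theta$, and let $t_k$ occur $\lceil k\omega(t_k)/t_k\rceil$ times in the list. Then $|\xi(t_k)-\xi(0)|\ge|\kappa|k\,\omega(t_k)$ for large $k$. The case $\omega(t)=t$ shows that (iii) implies (i).
\end{proof}

\subsection{Non-uniqueness}

It remains to construct a datum with two solutions. We place near the turning point a sequence of blocks, of geometrically decreasing size, each made of $N$ cells filled with small bumps. Each block stores one bit, which is visible in its total cost.

The cost of block $n+1$ displaces the turning point just enough to decide on which side of a given cell of block $n$ it lies. We use this displacement $N$ times, writing the bit into each cell of block $n$ while the cells are still smooth and their cost cannot change. We then let shocks form, which reveals the bit in the cost of block $n$, at a larger scale. Between these operations, a rapid oscillation of $\xi$ preserves the stored information, thanks to \eqref{cancel}. Since the chain of blocks has no first element, the initial datum does not determine the bit.

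\begin{lemma}\label{bump}
There are $\beta\in C_c^\infty(\R;[0,\bar\rho])$, $w>0$ and an integer $k\ge1$ with the following properties. For $t\le(k+1)w$, the function $S_t^+\beta$ is supported in $(0,1)$. The function $\Gamma(t)=\int e(S_t^+\beta)$ satisfies
\[
\Gamma=\Gamma(0)\text{ on }[0,w],\qquad\Gamma(kw)=\Gamma(0),\qquad\gamma:=\Gamma((k+1)w)-\Gamma(0)\ne0 .
\]
\end{lemma}

\begin{proof}
The plain and modified profiles of one slot have different values of $\int e$ and the same image under $S^+_\tau$. For one of them, therefore, $\int e(S^+_t\cdot)$ takes different values at $t=0$ and $t=\tau$. The same is true for a close mollification $\beta$. Since $f\in C^2$, the solution $S^+_t\beta$ is classical on $[0,w]$, with $w=\tau/m$ and $m$ a large integer. Classical solutions conserve $\int e(\rho)$ for $e\in C^1$, and hence for continuous $e$. Let $k$ be the least non-negative integer with $\Gamma((k+1)w)\ne\Gamma(0)$; then $1\le k<m$. A dilation of $(t,x)$ and a translation in $x$ give the support condition.
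\end{proof}

\paragraph{Parameters.}
Note that $|\gamma|\le C_0$. Fix an integer $P$ with $P|\gamma|>20C_0$, and then $r$ such that $1/r$ is an integer and $1/r\ge100C_0P^2$. Let $N=P/r$. Let $\delta\le r$ be an integer power of $r$ with $2(k+1)\delta\le1$; it will be fixed in Step 2. Last, we choose a large integer $n_0$. For $n\ge n_0$ and $1\le j\le N$, put
\[
d_n=r^n,\qquad D_n=20C_0Nd_n,\qquad\ell_{n,j}=\delta^{(n+1)N-j},\qquad
t_n=\frac{(k+1)w\,\delta^{nN}}{1-\delta},\qquad\epsilon_n=\frac w2\,\delta^{(n+2)N}.
\]
Then $d_n/\ell_{n,j}$ is an integer, $t_n-t_{n+1}=(k+1)w\sum_j\ell_{n,j}$, and $Q=t_n/\epsilon_n>2$ does not depend on $n$. We require $t_{n_0}\le T_0$ and $Lt_n<d_{n+3}$ for all $n\ge n_0$. This holds for large $n_0$, since $\delta^N<r$.

\paragraph{The central datum.}
Let $a_{n,j}=x_0+(N+j)D_n$. The \emph{cell} $(n,j)$ has initial density and \emph{window}
\[
\beta_{n,j}(x)=\sum_{0\le i<d_n/\ell_{n,j}}\beta\Big(\frac{x-a_{n,j}}{\ell_{n,j}}-i\Big),\qquad J_{n,j}=[a_{n,j}-d_n,\,a_{n,j}+2d_n].
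\]
The cells $(n,1),\dots,(n,N)$ form \emph{block} $n$. Their windows lie in $(x_0+ND_n,\,x_0+3ND_n)$. Since $ND_{n+1}=PD_n$ and $N>3P$, all windows are disjoint.

Let $\varrho_0=\sum_{n,j}\beta_{n,j}$ and $x_0=\frac12\int e(\varrho_0)$; the integral does not depend on $x_0$. For large $n_0$, the support of $\varrho_0$ lies in $[-\theta,\theta]$. The function $z=Z(0,\cdot)$ satisfies $z(x_0)=0$ and $1\le z'\le C_0$.

\paragraph{The forcing.}
\emph{Stage} $n$ is the time interval $[t_{n+1},t_n]$, so stage $n+1$ precedes stage $n$. It is divided into the consecutive \emph{operations}
\[
\mathsf W_1,\dots,\mathsf W_N,\ \mathsf R_1,\dots,\mathsf R_N
\]
(write and reveal). The operation $\mathsf W_j$ lasts $w\ell_{n,j}$, and $\mathsf R_j$ lasts $kw\ell_{n,j}$. Each operation consists of an integer number of periods of length $2\epsilon_n$. In the first half of a period, $h$ rises linearly from $0$ to a height $p$, stays on a \emph{plateau}, and returns linearly to $0$. The two linear pieces are the \emph{ramps}. In the second half, $h=0$. The heights are
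\[
p=z(a_{n,j})+\tfrac14P\gamma d_n\quad\text{in }\mathsf W_j,\qquad p=z(a_{n,j}-D_n/2)\quad\text{in }\mathsf R_j .
\]
The stage \emph{forced to} $b\in\{0,1\}$ is the same, except that $p=z(a_{n,j}+(1-2b)D_n/2)$ in $\mathsf W_j$. In all cases $|z^{-1}(p)-a_{n,j}|\le D_n/2$, and so $0<p\le3C_0ND_n$.

All ramps of stage $n$ have slope $\pm K_n|\kappa|$, where $K_n=\lceil3C_0ND_nQ/(|\kappa|\epsilon_n)\rceil$. There are at most $Q$ ramps, each lasting at most $\epsilon_n/Q$. Thus \emph{the ramps of stage $n$ last at most $\epsilon_n$ in total}.

The forcing of one stage, extended by zero, is produced by a finite list: each end of a ramp is entered $K_n$ times, with the appropriate sign. For this list,
\[
\sum\tau_i\le2QK_nt_n\le2Q\big(3C_0ND_nQ^2/|\kappa|+t_n\big).
\]
These bounds are summable in $n$, and we take $n_0$ so large that their sum is at most $\theta/(6L)$.

Let $G$ be the outer datum obtained by concatenating the lists of stages $n_0,n_0+1,\dots$. For $\nu>n_0$, let $G^{\nu,b}$ be obtained from the lists of stages $n_0,\dots,\nu-1$, followed by that of stage $\nu$ forced to $b$. Then
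\begin{equation}\label{Gconv}
G^{\nu,b}\to G\quad\text{in }L^1\text{ as }\nu\to\infty,\text{ uniformly in }b\in\{0,1\}.
\end{equation}

\begin{proposition}\label{bit}
Let $(\rho,\xi)$ be any solution with datum $G^{\nu,b}+\varrho_0$. Define $b_\nu=b$ and, for $n<\nu$, $b_n=b_{n+1}$ if $\gamma>0$ and $b_n=1-b_{n+1}$ if $\gamma<0$. Then, for $n_0\le n\le\nu$, on the plateaus of $\mathsf W_j$ in stage $n$, the point $\xi(t)$ is to the left of $J_{n,j}$ if $b_n=1$, and to its right if $b_n=0$.
\end{proposition}

\begin{proof}
For $t\le t_n$, supports spread by less than $d_{n+3}$. So each cell of a block $m\le n+2$ stays in the interior of its window. Its density $\varrho_{m,j}=\rho\,\one_{J_{m,j}}$ is then itself an admissible solution for the curve $\xi$. Set
\[
\Delta_{m,j}(t)=\int e(\varrho_{m,j}(t))-\int e(\beta_{m,j}).
\]
For $t\le t_n$, the blocks $m\ge n+2$ together occupy a fixed set of measure at most
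\begin{equation}\label{old}
3Nd_{n+2}+4ND_{n+3}=(3Pr+80C_0P^2r)\,d_n\le d_n .
\end{equation}

\emph{Step 1: approximate position of $\xi$.} We prove by induction on $n\ge n_0$ that, for $t\le t_n$,
\begin{gather}
\varrho_{m,j}(t)=S_t^+\beta_{m,j}\quad\text{and}\quad\Delta_{m,j}(t)=0\qquad(m<n),\label{future}\\
|\xi(t)-z^{-1}(h(t))|\le D_n/5 .\label{rough}
\end{gather}
For $n=n_0$, \eqref{future} is empty. Let $n>n_0$ and $t\le t_n$. Then $z^{-1}(h(t))\le x_0+3ND_n$, so \eqref{rough} at level $n-1$ gives
\[
\xi(t)\le x_0+(3P+1)D_{n-1}<x_0+ND_{n-1}.
\]
The blocks $m<n$ thus lie to the right of $\xi$ and evolve by $S^+$. Since $t_n\le w\ell_{m,j}$, Lemma \ref{bump} gives \eqref{future}.

These blocks therefore contribute nothing to $Z(t,\xi(t))-z(\xi(t))$. The remaining blocks occupy a set of measure at most $3Nd_n+3Nd_{n+1}+d_n\le8Nd_n$. By Lemma \ref{steer}, $|h-z(\xi)|\le4C_0Nd_n=D_n/5$. Since $z'\ge1$, this proves \eqref{rough}.

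We say that a cell \emph{runs} during an operation if $\xi$ is to the left of its window at all times outside the ramps. It is \emph{held} if $\xi$ is to the right of its window on the plateaus, and to the left in the second half of each period. By \eqref{rough}, in stage $n$ the curve is to the left of blocks $n$ and $n+1$ whenever $h=0$. On the plateaus of $\mathsf W_j$ and $\mathsf R_j$, it satisfies $|\xi-a_{n,j}|\le0.7D_n$. So, during these two operations:
\begin{itemize}
\item the cells of block $n+1$ and the cells $(n,i)$ with $i<j$ are held;
\item the cells $(n,i)$ with $i>j$ run.
\end{itemize}
Also by \eqref{rough}, the cell $(n,j)$ runs during $\mathsf R_j$, and the proposition holds for $n=\nu$.

\emph{Step 2: evolution of one cell.} Below, $C$ denotes constants independent of $\delta$, $n_0$, $n$ and $\nu$. Consider a cell $(m,j)$ with $m\in\{n,n+1\}$, and an operation of stage $n$ starting at time $s$. Let $g\in\U$ with
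\[
\TV(g)\le V:=\TV(\beta_{m,j})=\TV(\beta)\,d_m/\ell_{m,j}.
\]
We claim that, throughout the operation,
\begin{equation}\label{modes}
\begin{aligned}
\|\varrho_{m,j}(t)-S^+_{t-s}g\|&\le\|\varrho_{m,j}(s)-g\|+C\delta d_m&&\text{if the cell runs},\\
\|\varrho_{m,j}(t)-g\|&\le\|\varrho_{m,j}(s)-g\|+C\delta d_m&&\text{if it is held}.
\end{aligned}
\end{equation}
In the first case, let $g(t)=S^+_{t-s}g$. In the second, let $g(t)$ evolve from $g$ by $S^-$ in the first half of each period and by $S^+$ in the second half. Outside the ramps, $\|\varrho_{m,j}(t)-g(t)\|$ does not increase, by contraction. During a ramp it increases by at most $2f_{\max}+2LV$ times the duration of the ramp, by \eqref{K1}. The total increase is at most $CV\epsilon_n$, because $V\ge\TV(\beta)>0$.

In the second case, \eqref{cancel} shows that $g(t)=S^+_{\epsilon_n}S^-_{\epsilon_n}g$ at the end of every period. Hence $\|g(t)-g\|\le4LV\epsilon_n$ at all times. Finally, $\epsilon_n\le w\delta\ell_{m,j}/2$ gives $V\epsilon_n\le C\delta d_m$. This proves \eqref{modes}.

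Now follow the cell $(n,j)$, and write $\ell=\ell_{n,j}$. It evolves by $S^+$ before stage $n$, and it runs during $\mathsf W_i$ and $\mathsf R_i$ for $i<j$. Each of these intervals lasts at most $C\delta\ell$, and $S^+$ moves a function of variation at most $V$ by at most $C\delta d_n$ in such a time. The cell is held during $\mathsf W_i$ and $\mathsf R_i$ for $i>j$, and during all of stage $n-1$. Suppose that the proposition holds for this cell. Applying \eqref{modes} at most $4N$ times, we find that $\varrho_{n,j}(t)$ is within $C\delta d_n$, in $L^1$, of
\[
\begin{array}{ll}
\beta_{n,j}&\text{up to the start of }\mathsf W_j,\\[2pt]
S^+_{b_nw\ell}\,\beta_{n,j}&\text{from the end of }\mathsf W_j\text{ to the start of }\mathsf R_j,\\[2pt]
S^+_{(b_n+k)w\ell}\,\beta_{n,j}&\text{from the end of }\mathsf R_j\text{ to the end of stage }n-1\ (\text{to }t_n\text{ if }n=n_0).
\end{array}
\]
The first line does not require the proposition for this cell.

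The bumps in these three functions do not interact. By Lemma \ref{bump}, the corresponding changes of $\int e$ are $0$, $0$ and $b_n\gamma d_n$. Let $\omega_c$ be a concave modulus of continuity of $c$. By Jensen's inequality on $J_{n,j}$, the quantity $\Delta_{n,j}(t)$ differs from these values by at most $3d_n\omega_c(C\delta)$. We now fix $\delta$ so small that $3\omega_c(C\delta)\le1/N$. On the three time intervals above, we then have respectively
\begin{equation}\label{Delta}
|\Delta_{n,j}|\le d_n/N,\qquad|\Delta_{n,j}|\le d_n/N,\qquad|\Delta_{n,j}-b_n\gamma d_n|\le d_n/N .
\end{equation}

\emph{Step 3: transmission of the bit.} Let $n<\nu$. Assume the proposition for block $n+1$ and for the cells $(n,i)$ with $i<j$. Let $t$ lie on a plateau of $\mathsf W_j$ in stage $n$, and let $x$ be either endpoint of $J_{n,j}$. The contributions to $2(Z(t,x)-z(x))$ are as follows:
\begin{itemize}
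\item the blocks $m<n$ contribute $0$, by \eqref{future};
\item block $n+1$ contributes $Nb_{n+1}\gamma d_{n+1}=b_{n+1}P\gamma d_n$, up to an error $d_{n+1}$, by \eqref{Delta};
\item the cells $(n,i)$ with $i\ne j$ contribute at most $d_n$ in absolute value, by \eqref{Delta};
\item the cell $(n,j)$ contributes at most $3C_0d_n$, and the blocks $m\ge n+2$ at most $C_0d_n$, by \eqref{old}.
\end{itemize}
Moreover $|z(x)-z(a_{n,j})|\le2C_0d_n$. Hence
\[
\Big|Z(t,x)-h(t)-\tfrac14(2b_{n+1}-1)P\gamma d_n\Big|\le5C_0d_n<\tfrac14P|\gamma|d_n .
\]
At both endpoints of $J_{n,j}$, the increasing function $Z(t,\cdot)-h(t)$ thus has the sign of $(2b_{n+1}-1)\gamma$. This sign is positive exactly when $b_n=1$. Since the function vanishes at $\xi(t)$, the proposition holds for $(n,j)$. Induction on increasing $j$ and decreasing $n$ completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{dicho}]
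For each $\nu$, choose the forced bit so that $b_{n_0}=1$, and take a solution given by Theorem \ref{exist}. By \eqref{Gconv} and Proposition \ref{closed}, a subsequence converges to a solution $(\rho^1,\xi^1)$ with datum $G+\varrho_0$. The choice $b_{n_0}=0$ gives in the same way a solution $(\rho^0,\xi^0)$ with the same datum. On the plateaus of $\mathsf W_1$ in stage $n_0$, Proposition \ref{bit} yields
\[
\xi^1(t)\le a_{n_0,1}-d_{n_0}<a_{n_0,1}+2d_{n_0}\le\xi^0(t).
\]
The two solutions differ, so (ii) implies (i).
\end{proof}

\section{A Riemann problem with a continuum of solutions}\label{s5}

We prove Theorem \ref{riem}. Set $\rho_L=0.99$, $\rho_R=0.95$ and $x_0=-2/3$. Then $c(\rho_L)=100$ and $c(\rho_R)=20$, so \eqref{bal} holds at $t=0$ with $\xi(0)=x_0$.

We use a wave pattern from \cite{AD}, but without assuming self-similarity. From left to right it consists of the rarefaction fan at $x=-1$, the state $\rho_L$, a shock $x=y(t)$, a wedge $y(t)<x<\xi(t)$ in which $\rho$ is $C^1$, the state $\rho_R$, and the fan at $x=1$. Both $y$ and $\xi$ start from $x_0$. Waves emitted by the turning curve cross the wedge and change the strength of the shock, which acts back on the turning curve through \eqref{bal}. We show that this feedback is unstable.

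\subsection{Reduction to a delay equation}

Let $m(t)=\rho(t,\xi(t)-)$ and $n(t)=\rho(t,y(t)+)$. Both will lie in $I=[0.6,0.625]$. Since $n<\rho_L$, the shock is admissible for the flux $-f$. The Rankine--Hugoniot conditions are
\begin{equation}\label{RH}
\dot\xi=s(m):=\frac{f(\rho_R)+f(m)}{\rho_R-m},\qquad\dot y=\sigma(n):=\rho_L+n-1 .
\end{equation}
The characteristic speed in the wedge is $a(\rho)=2\rho-1$. On $I$ we have
\[
0.2\le a\le0.25,\qquad0.59\le\sigma\le0.615,\qquad0.82<s<0.87 .
\]
For $t\le1/2$ the fans stay in $\{x\le-1+0.98t\}$ and $\{x\ge1-0.9t\}$, so they do not meet the wedge.

Let $q=2\ln c-c$, so that $q'=c'f'$. In smooth regions $c(\rho)_t\pm q(\rho)_x=0$, and $\rho(t,\pm1)=1/2$. It follows that
\[
\frac d{dt}\Big(\int_{-1}^{\xi}c(\rho)-\int_\xi^1c(\rho)\Big)=A(m)-H(n),
\]
where
\[
A(m)=s(m)(c(m)+c(\rho_R))+q(m)-q(\rho_R),\qquad H(n)=q(n)-q(\rho_L)-\sigma(n)(c(\rho_L)-c(n)).
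\]
So \eqref{bal} is equivalent to $A(m(t))=H(n(t))$.

We have $q(\rho_L)-q(\rho_R)=2\ln5-80$. Direct evaluation gives $(A-H)(0.6)\in(-0.8,-0.7)$ and $(A-H)(0.625)\in(2.7,2.8)$. Hence $A(m_*)=H(m_*)$ for some interior point $m_*$ of $I$; this is the self-similar solution. With $d=\rho_R-m\in[0.325,0.35]$, we have on $I$
\begin{gather*}
s-a=d+\frac{0.095}d\in(0.61,0.63),\\
0<A'=(s-a)\Big[\frac{c(m)+20}d+c'(m)\Big]<49,\qquad H'=c(m)+c'(m)(\rho_L-m)-100<-94 .
\end{gather*}
Therefore $\Phi=H^{-1}\circ A$ is smooth and strictly decreasing on a small interval centred at $m_*$. It fixes $m_*$ and satisfies $|\Phi'|\le0.55$. Also,
\[
\lambda:=\frac{\rho_L-m_*}{(s-a)(m_*)}\in(0.57,0.64).
\]
The balance condition becomes $n(t)=\Phi(m(t))$. Here $n(t)$ is the value of $m$ at the earlier time when the characteristic that reaches the shock left the turning curve. Since $\Phi$ is a contraction, perturbations decay as we go back towards $t=0$.

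\subsection{Construction of the solutions}

Fix $\psi\in C_c^\infty((\lambda,1))$ with $\psi\ge0$ and $\max\psi=1$. For small $\varepsilon\ge0$, define $M$ on $[0,1]$ by
\[
M=m_*+\varepsilon\psi\ \text{ on }[\lambda,1],\qquad M(\lambda p)=\Phi(M(p)),\qquad M(0)=m_* .
\]
Then $|M'(\lambda p)|\le(0.55/\lambda)|M'(p)|$, and $0.55<\lambda$. So $M\in C^1([0,1])$ and $\|M'\|_\infty\le C\varepsilon$.

We look for a time parametrization $t=\Theta(p)=\int_0^p\vartheta$, and set
\[
m(\Theta(p))=M(p),\qquad n(\Theta(p))=\tilde M(p):=M(\lambda p).
\]
The relation $n=\Phi(m)$ then holds by construction. Define $\xi$ and $y$ by \eqref{RH}. The characteristic leaving the turning curve at time $\Theta(\lambda p)$ must reach the shock at time $\Theta(p)$, that is,
\begin{equation}\label{geo}
y(\Theta(p))=\xi(\Theta(\lambda p))+a(\tilde M(p))\,(\Theta(p)-\Theta(\lambda p)).
\end{equation}
This holds at $p=0$. Since $\sigma(n)-a(n)=\rho_L-n$, its derivative is the \emph{linear} equation
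\[
(\rho_L-\tilde M(p))\,\vartheta(p)=\lambda\,(s-a)(\tilde M(p))\,\vartheta(\lambda p)+2\tilde M'(p)\int_{\lambda p}^p\vartheta .
\]
By the choice of $\lambda$, this has the form $\vartheta(p)=\vartheta(\lambda p)+\mathcal E\vartheta(p)$, where $\mathcal E$ is linear on $C^0([0,1])$ and $|\mathcal E\vartheta(p)|\le C\varepsilon p\|\vartheta\|_\infty$. For small $\varepsilon$, the map
\[
\vartheta\longmapsto1+\sum_{i\ge0}(\mathcal E\vartheta)(\lambda^i\,\cdot)
\]
is a contraction of $C^0([0,1])$. Its fixed point solves the equation, and $\vartheta=1+O(\varepsilon)$. Thus $\Theta$ is a $C^1$ diffeomorphism onto an interval containing $[0,1/2]$. The functions $m$ and $n$ are $C^1$ with derivatives $O(\varepsilon)$, and $\xi$ and $y$ are $C^2$.

Consider the lines $\chi(t,\tau)=\xi(\tau)+a(m(\tau))(t-\tau)$. For small $\varepsilon$,
\[
\partial_\tau\chi=(s-a)(m(\tau))+2\dot m(\tau)(t-\tau)>\tfrac12 .
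\]
By \eqref{geo}, for $t=\Theta(p)$ the map $\chi(t,\cdot)$ is a diffeomorphism from $[\Theta(\lambda p),t]$ onto $[y(t),\xi(t)]$. Setting $\rho(t,\chi(t,\tau))=m(\tau)$ defines a $C^1$ solution of $\rho_t-f(\rho)_x=0$ in the wedge. Its traces are $n$ and $m$, and its variation in $x$ is $O(\varepsilon)$. The Rankine--Hugoniot, entropy and balance conditions all hold, so we have a solution on $[0,1/2]$. If $T>1/2$, Theorem \ref{exist} continues it up to time $T$.

Finally, let $\varepsilon$ be small. Since $\Theta(p)=p\,(1+O(\varepsilon))$, the set $\Theta(\lambda^i\operatorname{supp}\psi)$ lies in $(\lambda^{i+1},\lambda^i)$ for every $i\ge0$. For $i\ge1$, the range of $m$ on $[\lambda^{i+1},\lambda^i]$ is therefore the segment joining $m_*$ to $\Phi^i(m_*+\varepsilon)$. This segment determines $\varepsilon$, because $\Phi$ is injective. So different values of $\varepsilon$ give solutions that differ on every interval $[0,T]$. This proves Theorem \ref{riem}.\qed

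\end{document}
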